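\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\cB}{\mathscr{B}}
\newcommand{\hB}{\widehat{\mathscr{B}}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\D}{\mathbf{D}^b_{\mathrm{coh}}}
\newcommand{\HKR}{\mathrm{HKR}}
\newcommand{\orig}{\mathrm{orig}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Chern character by the Leibniz rule]{The Chern character and
the Hochschild-Kostant-Rosenberg isomorphism: a proof by the Leibniz rule}
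\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C\u ald\u araru's theorem that the
Hochschild-Kostant-Rosenberg (HKR) isomorphism takes the Chern
character $K_0(X)\ra HH_0(X)$ to the usual one. It applies to smooth
proper varieties in characteristic zero and to compact complex
manifolds, and it rests on two observations:
\begin{enumerate}
\item[--] on the bar resolution, each positive-degree component of the
HKR map is null-homotopic through a first-order differential operator,
whose symbol is the preceding component; and
\item[--] a map with such a null-homotopy is the composite of the symbol
with the Atiyah class.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a smooth proper variety or a compact complex manifold. An
object $\cF$ of $\D(X)$ has two Chern characters:
\begin{itemize}
\item[--] the usual one, $\ch_\orig(\cF)\in\bigoplus_p H^p(X,\Omega_X^p)$,
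which is the trace of the exponential of the Atiyah class $\alpha(\cF)$;
\item[--] the Hochschild one, $\ch(\cF)\in HH_0(X)$, defined
in~\cite{Cal1} by Serre duality.
\end{itemize}
Their targets are identified by the Hochschild-Kostant-Rosenberg
isomorphism $I_\HKR$. Up to the factors $1/p!$, it is given on the bar
resolution $\cB$ of $\cO_X$ by the maps
\[ u_p(a_0\otimes\cdots\otimes a_{p+1})
   = a_0\,da_1\wedge\cdots\wedge da_p\,a_{p+1}. \]

\subsection{}
Our aim is a simpler proof of the following result of
C\u ald\u araru~\cite[Theorem~4.5]{Cal2}.

\vspace{2mm}\noindent
{\bf Theorem~\ref{thm:main}.}
{\em For every $\cF\in\D(X)$ we have $I_\HKR(\ch(\cF))=\ch_\orig(\cF)$.
Thus $I_\HKR\circ\ch$ is the usual Chern character on $K_0(X)$.}
\vspace{2mm}

Once the definitions are unwound, the theorem reduces to a statement
about complexes on $X$, which involves no completions and no finiteness
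conditions.

\vspace{2mm}\noindent
{\bf Proposition~\ref{prop:main}.}
{\em For every complex $\cF$ of $\cO_X$-modules,
$u_0:\cF\otimes\cB\ra\cF$ is a quasi-isomorphism, and
$u_p=\alpha^p(\cF)\circ u_0$ in the derived category for all $p\geq 0$.}

\subsection{}
Here is the argument, with signs omitted. The bar resolution is
contracted by $x\mapsto x\otimes 1$. Hence $u_{p+1}$ is the coboundary of
\[ w(a_0\otimes\cdots\otimes a_{p+1})
   = a_0\,da_1\wedge\cdots\wedge da_{p+1}. \]
This does not make $u_{p+1}$ vanish in the derived category, because $w$
is not $\cO_X$-linear in the last factor. By the Leibniz rule,
\[ w(xa)-w(x)a=u_p(x)\wedge da. \]
So $w$ is a first-order operator with symbol $u_p$, and it becomes linear
on first jets. There it is a homotopy between $u_{p+1}$ and the product
of $u_p$ with the Atiyah class.

\subsection{}
The statement of the theorem goes back to a preprint of
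Markarian~\cite{Mar1}. The proof in~\cite{Cal2} splices $p$ jet sequences
together and constructs a map from the completed bar resolution to the
result. Markarian~\cite{Mar2} and Buchweitz and Flenner~\cite{BF} instead
{\em define} an HKR isomorphism through the Atiyah class. It must then be
compared with the one above, which Markarian does for affine $X$ using
connections on the bar resolution. Ramadoss~\cite[\S2.2]{Ram} studies the
corresponding operators on completed Hochschild chains. Kondyrev and
Prikhodko~\cite[\S1.4]{KoPr} prove a version of the theorem using derived
loop spaces.

The shortest earlier route we know combines the duality step
of~\cite{Cal2} with the comparison of Kim and
Polishchuk~\cite[\S2.2]{KP}. That comparison is already brief. One writes
down an operator on the completed bar resolution, checks that it is a
chain map, identifies it with the universal Atiyah class through a second
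map of resolutions, and computes its iterates.

The present proof replaces these steps by the single homotopy $w$, which
the contraction supplies. We never construct a representative of the
Atiyah class on the bar resolution, and we make no computation with the
bar differential. We use only that $\cB$ has its standard contraction and
that the $u_p$ are chain maps. These are the two classical facts that
make $I_\HKR$ well defined.

\subsection{}
Section~\ref{sec:prel} recalls the definitions. The proposition is proved
in Section~\ref{sec:leibniz} and the theorem in Section~\ref{sec:chern}.
Section~\ref{sec:univ}, which is not needed for the theorem, recovers the
identity of kernels in~\cite[Proposition~4.4]{Cal2} as a special case.

\vspace{1.5mm}\noindent
\textbf{Acknowledgments.}
Lemma~\ref{lem:symbol} is a form of the universal property of first
jets~\cite[\S16.8]{EGA}. When the symbol is the identity it is the known
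formula for the Atiyah class of a complex with a
connection~\cite[Lemma~1]{Mar2}. The duality argument that ends
Section~\ref{sec:chern} is C\u ald\u araru's. What we have not seen
elsewhere is the use of the contraction to produce a first-order
null-homotopy of $u_{p+1}$ with symbol $u_p$.

\vspace{1.5mm}\noindent
\textbf{Conventions.}
The space $X$ is a smooth proper variety over an algebraically closed
field $k$ of characteristic zero, or a compact complex manifold, in which
case $k=\mathbf C$. We write $\cO=\cO_X$ and $\Omega^p=\Omega^p_X$, and
$\DD(X)\supset\D(X)$ is the derived category of all $\cO$-modules.
Functions act on modules from the right. A module on $X\times X$
supported on the diagonal is viewed as a bimodule on $X$, with the first
factor acting from the left.

The functor $\Delta^*$ and integral transforms are derived. Other tensor
products of complexes are taken termwise, over $\cO$ unless otherwise
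stated, with
$\partial(x\otimes y)=\partial x\otimes y+(-1)^{|x|}x\otimes\partial y$.
We read $\cF\otimes\Omega^p[p]$ as $\cF\otimes(\Omega^p[p])$.

\section{Preliminaries}
\label{sec:prel}

This section contains only the definitions of the three maps in the
theorem, with their signs and normalizations.

\subsection{}
\label{subsec:atiyah}
Let $\cO_{\Delta^{(2)}}$ be the quotient of $\cO_{X\times X}$ by the
square of the ideal of the diagonal, and let $e$ be the class of $1$. It
contains $\Omega^1$ as a sub-bimodule, and we write $\bar\omega$ for the
image of a form $\omega$. With the sign used in~\cite{Cal2},
\begin{equation}
\label{eq:jets}
\cO_{\Delta^{(2)}}=\cO e\oplus\overline{\Omega^1}
\ \text{ as a left module},\qquad ae-ea=\overline{da}.
\end{equation}
Let $K$ be the complex $\Omega^1\ra\cO_{\Delta^{(2)}}$,
$\omega\mapsto\bar\omega$, in degrees $-1$ and $0$. For any complex $P$
of $\cO$-modules, the projections of $K$ to $\cO$ and to $\Omega^1[1]$
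give maps
\[ P\xleftarrow{\ q\ }P\otimes K\xrightarrow{\ r\ }P\otimes\Omega^1[1]. \]
The map $q$ is surjective with contractible kernel, so it is a
quasi-isomorphism. The {\em Atiyah class} is $\alpha(P)=r\circ q^{-1}$.
It is the extension class of the jet sequence of $P$, and it is natural
in $P$ because $q$ and $r$ are.

Given $g:P\ra\cF\otimes\Omega^p[p]$, write
\[ g\wedge 1:P\otimes\Omega^1[1]\ra\cF\otimes\Omega^{p+1}[p+1] \]
for $g\otimes 1$ followed by the exterior product. The powers of the
Atiyah class are $\alpha^0(\cF)=1$ and
$\alpha^{p+1}(\cF)=(\alpha^p(\cF)\wedge 1)\circ\alpha(\cF)$.

Every $\cF\in\D(X)$ is perfect, so evaluation against its dual gives a
trace
\[ \Tr_\cF:\Hom(\cF,\cF\otimes\cG)\ra\Hom(\cO,\cG), \]
natural in $\cG$. (For us $\cG$ will be a shifted vector bundle.) As
in~\cite[\S4]{Cal2}, following~\cite{Ati} and~\cite[\S10.1]{HL}, the
{\em usual Chern character} is
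\[ \ch_\orig(\cF)=\sum_p\frac{1}{p!}\Tr_\cF(\alpha^p(\cF)). \]

\subsection{}
\label{subsec:hkr}
The bar resolution $\cB$ is the complex of bimodules on $X$ which has
$\cB_n=\cO^{\otimes_k(n+2)}$ in degree $-n$, for $n\geq 0$, and
\[ \partial(a_0\otimes\cdots\otimes a_{n+1})=\sum_{i=0}^n(-1)^i
   a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_{n+1}. \]
The HKR cocycles are the maps of complexes of bimodules
$u_p:\cB\ra\Omega^p[p]$ given on $\cB_p$ by
\[ u_p(a_0\otimes\cdots\otimes a_{p+1})
   = a_0\,da_1\wedge\cdots\wedge da_p\,a_{p+1}. \]
In particular $u_0$ is the augmentation. The standard contraction
consists of the left $\cO$-linear maps $\iota(a)=a\otimes 1$ and $s$,
where
\begin{equation}
\label{eq:contr}
s(x)=-(-1)^{|x|}\,x\otimes 1,\qquad
\partial s+s\partial=1-\iota u_0,\qquad u_0\iota=1.
\end{equation}

To obtain modules over $\cO_{X\times X}$ one completes~\cite{Yek}. Let
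$\hB_n$ be the sheaf of functions on the formal neighborhood of the small
diagonal in $X^{n+2}$, with $\cO_{X\times X}$ acting through the outer
variables. The maps above, and the identities between them, extend by
continuity along $\cB\ra\hB$. This is so in both the algebraic and the
analytic setting: $\partial$ and $s$ are signed sums of pull-backs, and
the extension $\hat u_p$ of $u_p$ differentiates once in each inner
variable and then restricts to the diagonal. By~\eqref{eq:contr},
$\hat u_0:\hB\ra\cO_\Delta$ is a quasi-isomorphism. Set
\begin{equation}
\label{eq:h}
h_p=\frac{1}{p!}\,\hat u_p\circ\hat u_0^{-1}:
\cO_\Delta\ra\Delta_*\Omega^p[p].
\end{equation}
The HKR map $I:\Delta^*\cO_\Delta\ra\bigoplus_p\Omega^p[p]$ has as its
$p$-th component $I_p$ the map induced by $\hat u_p/p!$ on
$\hB\otimes_{\cO_{X\times X}}\cO_\Delta$. In other words, $I_p$
corresponds to $h_p$ under $\Delta^*\dashv\Delta_*$. We shall not need to
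know that $I$ is an isomorphism.

\begin{remark}
In~\cite{Cal2} the factor $1/p!$ is carried by an antisymmetrization map.
We use the ordinary exterior product, so the factor appears explicitly in
both $I$ and $\ch_\orig$. Proposition~\ref{prop:main} contains no
factorials and is unaffected by this choice.
\end{remark}

\subsection{}
Let $S_X=\omega_X[\dim X]$. Serre duality provides a functional
$\int_X:\Hom(\cO,S_X)\ra k$ such that, with $\Tr_X=\int_X\circ\Tr_\cF$,
the pairing
\[ \Hom(\cG,\cF\otimes S_X)\times\Hom(\cF,\cG)\ra k,\qquad
   (g,f)\mapsto\Tr_X(g\circ f) \]
is perfect for all $\cF,\cG\in\D(X)$. The same holds on $X\times X$.

Put $\Delta_!\cO=\Delta_*S_X\otimes S_{X\times X}^{-1}$. Then
$HH_0(X)=\Hom(\Delta_!\cO,\cO_\Delta)$ is dual to
$\Hom(\cO_\Delta,\Delta_*S_X)$. For a kernel or a morphism of kernels $M$
write $\Phi^M(\cF)=\pi_{2,*}(\pi_1^*\cF\otimes M)$. The class
$\ch(\cF)\in HH_0(X)$ is defined by
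\begin{equation}
\label{eq:ch}
\Tr_{X\times X}(\mu\circ\ch(\cF))=\Tr_X(\Phi^\mu(\cF))
\quad\text{for all }\mu:\cO_\Delta\ra\Delta_*S_X.
\end{equation}

The transpose of the adjunction
$\Hom(\Delta^*\cO_\Delta,S_X)\cong\Hom(\cO_\Delta,\Delta_*S_X)$ is an
isomorphism $HH_0(X)\cong\Hom(\cO,\Delta^*\cO_\Delta)$; this is how
$\Delta_!\dashv\Delta^*$ is constructed in~\cite[\S3]{Cal1}. By
definition, $I_\HKR$ is this isomorphism followed by $I$. For
$\lambda:\Omega^p[p]\ra S_X$ the adjoint of $\lambda\circ I_p$ is
$\Delta_*\lambda\circ h_p$, so the $p$-th component of $I_\HKR(c)$ is
characterized by
\begin{equation}
\label{eq:ihkr}
\int_X\lambda\circ I_\HKR(c)_p
=\Tr_{X\times X}(\Delta_*\lambda\circ h_p\circ c)
\quad\text{for all }\lambda.
\end{equation}

\section{The Atiyah class and the Leibniz rule}
\label{sec:leibniz}

In this section we show that each HKR cocycle is the product of the
preceding one with the Atiyah class.

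\subsection{}
We first record what a null-homotopy of order one says about a map.

\begin{lemma}
\label{lem:symbol}
Let $u:P\ra Q$ and $\sigma:P\otimes\Omega^1[1]\ra Q$ be maps of complexes
of $\cO$-modules. Suppose that a $k$-linear map $w:P\ra Q$ of degree $-1$
satisfies
\[ \partial w+w\partial=u,\qquad
   w(x)a-w(xa)=(-1)^{|x|}\sigma(x\otimes da) \]
for local sections $x$ of $P$ and $a$ of $\cO$. Then
$u=\sigma\circ\alpha(P)$ in $\DD(X)$.
\end{lemma}

\begin{proof}
Define $H:P\otimes K\ra Q$, of degree $-1$, by
\[ H(x\otimes e)=w(x),\qquad
   H(x\otimes\bar\omega)=-(-1)^{|x|}\sigma(x\otimes\omega),\qquad
   H(x\otimes\omega)=0. \]
Since $(x\otimes e)a=xa\otimes e-x\otimes\overline{da}$, the second
hypothesis says that $H$ is $\cO$-linear. The map $\partial H+H\partial$
sends $x\otimes e$ to $u(x)$, and $x\otimes\omega$ to
$(-1)^{|x|}H(x\otimes\bar\omega)=-\sigma(x\otimes\omega)$. These sections
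generate $P\otimes K$ over $\cO$, so
$\partial H+H\partial=uq-\sigma r$. Hence $u=\sigma rq^{-1}$ in $\DD(X)$.
\end{proof}

\subsection{}
Let $\cF$ be a complex of $\cO$-modules and let $P=\cF\otimes\cB$. The
maps $u_p$, $\iota$ and $s$ are left linear, so we may tensor them with
$\cF$, and we keep their names. The formulas~\eqref{eq:contr} still hold,
with $|x|$ the total degree in $P$.

\begin{proposition}
\label{prop:main}
For every complex $\cF$ of $\cO$-modules, $u_0:\cF\otimes\cB\ra\cF$ is a
quasi-isomorphism, and $u_p=\alpha^p(\cF)\circ u_0$ in $\DD(X)$ for all
$p\geq 0$.
\end{proposition}

\begin{proof}
The first claim follows from~\eqref{eq:contr}. For the second, put
$w=u_{p+1}s$. As $u_{p+1}\iota=0$, formula~\eqref{eq:contr} gives
$\partial w+w\partial=u_{p+1}$. Both $w$ and $u_p$ vanish on
$\cF\otimes\cB_n$ for $n\neq p$, and on a section
$x=f\otimes a_1\otimes\cdots\otimes a_{p+1}$ of $\cF\otimes\cB_p$ we have
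\[ w(x)=-(-1)^{|x|}f\otimes da_1\wedge\cdots\wedge da_{p+1}. \]
The Leibniz rule for $d(a_{p+1}a)$ now gives
\[ w(x)a-w(xa)=(-1)^{|x|}u_p(x)\wedge da. \]
By Lemma~\ref{lem:symbol}, $u_{p+1}=(u_p\wedge 1)\circ\alpha(P)$.

The claim is trivial for $p=0$. If it holds for $p$, then naturality of
$\alpha$ yields
\begin{align*}
u_{p+1}&=(\alpha^p(\cF)\wedge 1)\circ(u_0\otimes 1)\circ\alpha(P)\\
       &=(\alpha^p(\cF)\wedge 1)\circ\alpha(\cF)\circ u_0
        =\alpha^{p+1}(\cF)\circ u_0.\qedhere
\end{align*}
\end{proof}

\section{The Chern character}
\label{sec:chern}

It remains to take traces.

\begin{theorem}
\label{thm:main}
For every $\cF\in\D(X)$ we have $I_\HKR(\ch(\cF))=\ch_\orig(\cF)$. Thus
$I_\HKR\circ\ch$ is the usual Chern character on $K_0(X)$.
\end{theorem}

\begin{proof}
Represent $\cF$ by a bounded above complex of flat $\cO$-modules. (This
is possible on any ringed space; we do not need a resolution by vector
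bundles.) If $M$ is a bounded above complex of modules on $X\times X$
supported on the diagonal, then $\Phi^M(\cF)=\cF\otimes M$, naturally in
$M$. Indeed, $\pi_1^*\cF$ is a bounded above complex of flat modules, and
$\pi_2$ is a homeomorphism on the diagonal, so nothing needs to be
derived.

Therefore~\eqref{eq:h} gives
$p!\,\Phi^{h_p}(\cF)\circ(1\otimes\hat u_0)=1\otimes\hat u_p$. Composing
with $\cF\otimes\cB\ra\cF\otimes\hB$ we get
$p!\,\Phi^{h_p}(\cF)\circ u_0=u_p$, and Proposition~\ref{prop:main} shows
that
\[ \Phi^{h_p}(\cF)=\alpha^p(\cF)/p!. \]

Let $\lambda:\Omega^p[p]\ra S_X$ be any morphism in $\DD(X)$. By the
projection formula $\Phi^{\Delta_*\lambda}(\cF)=1\otimes\lambda$.
Using~\eqref{eq:ihkr}, then~\eqref{eq:ch}, then naturality of $\Tr_\cF$,
we find
\begin{align*}
\int_X\lambda\circ I_\HKR(\ch(\cF))_p
 &=\Tr_{X\times X}(\Delta_*\lambda\circ h_p\circ\ch(\cF))\\
 &=\int_X\Tr_\cF\bigl((1\otimes\lambda)\circ\alpha^p(\cF)/p!\bigr)\\
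 &=\int_X\lambda\circ\Tr_\cF(\alpha^p(\cF))/p!.
\end{align*}
By Serre duality, $I_\HKR(\ch(\cF))_p=\Tr_\cF(\alpha^p(\cF))/p!$ for
every $p$.
\end{proof}

\section{The universal Atiyah class}
\label{sec:univ}

The proof in~\cite{Cal2} passes through an identity of kernels on
$X\times X$. We did not need it, but it also follows from
Proposition~\ref{prop:main}.

\subsection{}
View $K$ as a complex on $X\times X$. The diagram
$\cO_\Delta\leftarrow K\ra\Delta_*\Omega^1[1]$ defines the universal
Atiyah class $\alpha$. Its powers
$\alpha^p:\cO_\Delta\ra\Delta_*\Omega^p[p]$ are formed as
in~(\ref{subsec:atiyah}), by tensoring with $\pi_2^*\Omega^1[1]$.

\begin{corollary}[{\cite[Proposition~4.4]{Cal2}}]
We have $h_p=\alpha^p/p!$ for all $p$. Equivalently, $I$ corresponds to
$\exp(\alpha)$ under the adjunction $\Delta^*\dashv\Delta_*$.
\end{corollary}

\begin{proof}
If we take~\eqref{eq:jets} as a definition, Section~\ref{sec:leibniz}
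applies verbatim to any sheaf of commutative algebras $\cO$ over a sheaf
of commutative rings $k$, with a $k$-derivation $d$ into a locally free
module generated by the image of $d$. Apply it to $\cO_{X\times X}$ over
$\pi_1^{-1}\cO_X$, with the derivative
$\cO_{X\times X}\ra\pi_2^*\Omega^1$ in the second variable, and with
$\cF=\cO_\Delta$. The diagram defining $\alpha(\cF)$ is then the one
defining $\alpha$. Let $P$ be the bar resolution of $\cF$ in this
setting. The formula
\[ f\otimes g_1\otimes\cdots\otimes g_{n+1}\mapsto
   f(x_0)\,g_1(x_0,x_1)\cdots g_{n+1}(x_0,x_{n+1}) \]
defines an $\cO_{X\times X}$-linear map $\rho:P\ra\hB$. It commutes with
each term of the bar differential, and $\hat u_p\rho=u_p$ for all $p$.
Hence $p!\,h_p\circ u_0=u_p=\alpha^p\circ u_0$, and $u_0$ is a
quasi-isomorphism.
\end{proof}

\end{document}
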